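\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Birkhoff's Theorem and Second Order Field Equations\\ Beyond Spherical Symmetry in Higher Derivative Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At every order in the curvature and in every dimension $D\geq3$, we construct a polynomial density whose full field equations are of second order on all warped products with a constant curvature fibre of dimension $n>D/2$. Besides spherical spacetimes in $D\geq5$, these include all $SO(D-2)$ symmetric ones in $D\geq7$ and those with the symmetry of a singly rotating black hole in $D\geq9$. The density is unique on this ansatz. The bound is sharp: for $2\leq n\leq D/2$ only the Lovelock densities survive. For generic couplings the theories obey a Birkhoff theorem in which constant curvature of the horizon is a conclusion and not a hypothesis.
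\end{abstract}

\section{Introduction}

Birkhoff's theorem leaves only the Schwarzschild geometry outside a spherical source in General Relativity. It carries over to Lovelock gravity \cite{lovelock,zegers}, whose field equations are of second order for every metric. However, a Lovelock density of order $k$ in the curvature exists only for $2k\leq D$. Following the cubic examples of \cite{or1,mr}, Oliva and Ray \cite{or} showed that one can go past this limit by asking for second order equations only under spherical, planar or hyperbolic symmetry. In particular, they obtained theories of order $k$ in $D=2k-1$ which admit Birkhoff's theorem.

Such theories are now called quasi-topological. They exist at all orders in every $D\geq5$ \cite{quintic,allorders,mm}, they satisfy Birkhoff's theorem, and infinite towers of them have regular black holes \cite{regular,shell}. Conversely, Bueno, Hennigar and Murcia \cite{bhm} showed that Birkhoff's theorem implies the quasi-topological property for Lagrangians analytic in the Riemann tensor. Densities with second order Friedmann equations are also known at all orders in $D\geq3$ \cite{cosmo}. Non-polynomial Lagrangians provide four-dimensional analogues, including some for non-spherical metrics of cohomogeneity one \cite{bcr,ckm}. For polynomial theories, higher derivatives have been found to return when the symmetry is relaxed, both in black hole perturbations \cite{mps} and in anisotropic cosmology \cite{pastor}.

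Here we determine how far the symmetry can be relaxed within the class of warped products
\begin{equation}
ds^2=\gamma_{ij}(x)\,dx^idx^j+S(x)^2\,d\Omega_\kappa^2 .
\label{ansatz}
\end{equation}
The base has dimension $p$ and carries an arbitrary metric $\gamma_{ij}$. The fibre $d\Omega^2_\kappa$ has dimension $n=D-p\geq2$ and constant curvature $\kappa$. Cosmology corresponds to $p=1$ and spherical symmetry to $p=2$. The case $p=3$ contains non-uniform black strings and head-on collisions, and $p=4$ contains singly rotating black holes and black rings. To our knowledge, no polynomial density with $2k>D$ was known to have non-trivial second order equations for any $p\geq3$.

We show that such densities exist at every order precisely when $D\geq2p+1$, we give them in closed form, and we prove that they are unique on the ansatz. The known thresholds $D\geq3$ and $D\geq5$ are the first two cases of this bound. We then prove Birkhoff's theorem for horizons which need not be homogeneous. Throughout, a density means a linear combination of complete contractions of Riemann tensors with the metric.

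\section{Construction of Lagrangian densities}

Let us first write the Lovelock densities in terms of double forms \cite{kulkarni,labbi}. A double form of degree $m$ is an element of $\DD^m=\Lambda^m\otimes\Lambda^m$, where $\Lambda^m$ is the space of $m$-forms at a point. The product
\[
(\alpha\otimes\beta)(\alpha'\otimes\beta')=(\alpha\wedge\alpha')\otimes(\beta\wedge\beta')
\]
is commutative, and symmetric tensors are double forms of degree one. In an orthonormal coframe the metric and the curvature are
\begin{equation}
g=\sum_a\epsilon_a,\quad \epsilon_a=\eta_{aa}\,e^a\otimes e^a,\qquad
\R=\tfrac12R_{abcd}\,e^a\wedge e^b\otimes e^c\wedge e^d=\W+2Pg ,
\end{equation}
where $\W$ and $P$ are the Weyl and Schouten tensors. Note that $\epsilon_a^2=0$, and that constant curvature $\psi$ means $\R=\psi g^2$. All algebraic identities below are polynomial and extend to the complexified tangent space, so we may check them in Euclidean signature.

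An element $\omega\in\DD^m$ is also an endomorphism of $\Lambda^m$. We write $\circ$ for composition and $\tr$ for the trace, so that $\tr(\epsilon_1\cdots\epsilon_m)=1$. For $m\leq D$ set
\begin{equation}
\av{\omega}=\frac{\tr\omega}{[D]_m},\qquad [D]_m=D(D-1)\cdots(D-m+1).
\end{equation}
Then $\av{g^m}=1$, and $\av{g\omega}=\av{\omega}$ for $m<D$. For $2k\leq D$ the $k$th Lovelock density is a multiple of $\av{\R^k}$, and for $2k<D$ its variation is
\begin{equation}
\delta\int\sqrt{-g}\,\av{\R^k}=\frac{D-2k}{2}\int\sqrt{-g}\,\av{\R^k\,\delta g}.
\label{lovvar}
\end{equation}
We will need the hard Lefschetz theorem of linear algebra, which for double forms states \cite{kulkarni,labbi} that
\begin{equation}
g^{D-2m}:\DD^m\longrightarrow\DD^{D-m}\quad\text{is bijective for }2m\leq D .
\label{lef}
\end{equation}
We denote its inverse by $g^{-(D-2m)}$. It commutes with the orthogonal group.

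Now evaluate the Lovelock densities on (\ref{ansatz}). Write $g=\gamma+\sigma$, with $\sigma=S^2d\Omega_\kappa^2$, and let $K$ be the curvature of the base. Then
\begin{equation}
\R=K+2A\sigma+\psi\sigma^2=\psi g^2+2ag+b,
\label{curv}
\end{equation}
where
\[
A_{ij}=-\frac{\nabla_i\nabla_jS}{S},\qquad \psi=\frac{\kappa-\nabla_iS\nabla^iS}{S^2},\qquad a=A-\psi\gamma,\qquad b=K-2A\gamma+\psi\gamma^2 .
\]
Let $\V_p$ be the space of algebraic curvature tensors of the form (\ref{curv}). These are exactly the ones invariant under the group $O(n)$ of the fibre, and $\psi,a,b$ are independent coordinates on $\V_p$.

More generally, the $\Lambda^l$ of the fibre are inequivalent irreducible representations of $O(n)$. Hence every $O(n)$ invariant double form of degree $m$ has a presentation $\sum_j\omega_j\sigma^{m-j}$, with $\omega_j$ a double form of degree $j\leq p$ on the base, and the only relation among presentations is $\sigma^{n+1}=0$. We define the \emph{symbol} $\hat\omega$ of a presentation by substituting $\sigma=1-\gamma$, that is, $g=1$. It is a double form of mixed degree on the base. Symbols are multiplicative, and the symbol of the curvature is
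\begin{equation}
\rho=\psi+2a+b .
\end{equation}
In degree $m\leq n$ the presentation is unique, so the symbol depends only on the form. In degree $n+1$ two presentations of the same form differ by a multiple of $\sigma^{n+1}$. Expanding in powers of $g$ instead of $\sigma$, we see that for any presentation of degree $m\leq D$
\begin{equation}
\av{\omega}=\tau(\hat\omega),\qquad\text{where}\qquad \tau\Big(\sum_{j=0}^p\chi_j\Big)=\sum_{j=0}^p\frac{\tr\chi_j}{[D]_j}
\label{tau}
\end{equation}
for base forms $\chi_j$ of degree $j$. Thus on $\V_p$ the Lovelock density $\av{\R^k}$ equals
\begin{equation}
z_k=\tau(\rho^k)=\sum_{\substack{2i+j\leq p\\ i+j\leq k}}\frac{2^j\,k!}{i!\,j!\,(k-i-j)!}\,\frac{\psi^{k-i-j}\tr(b^ia^j)}{[D]_{2i+j}} .
\label{zk}
\end{equation}

The right hand side of (\ref{zk}) still makes sense for $2k>D$. Continuing a reduced Lovelock action in the dimension is a familiar way to obtain second order scalar-tensor theories on the base \cite{galileon,cgk}. The difficulty is to realize $z_k$ as a polynomial invariant in $D$ dimensions, because (\ref{zk}) refers to the splitting into base and fibre, while $\R^k=0$. Our method is to multiply by $\R$ one factor at a time, and to lower the degree with (\ref{lef}) after each step.

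For the rest of this section take $p=\lfloor(D-1)/2\rfloor$. This covers all smaller bases: for $q<p$ we have $\V_q\subset\V_p$, with the same $\psi,a,b$ and hence the same $z_k$. We look for a linear map $T:\DD^p\to\DD^p$, built covariantly and linearly from an arbitrary curvature tensor, such that
\begin{equation}
\widehat{T\omega}=\rho\,\hat\omega\qquad\text{whenever $\R\in\V_p$ and $\omega$ is $O(n)$ invariant.}
\label{key}
\end{equation}

In even dimensions, $D=2p+2$, set
\begin{equation}
T\omega=g^{-2}(\R\,\omega).
\label{Teven}
\end{equation}
If $\R$ and $\omega$ are invariant, so is $T\omega$. The identity $g^2\,T\omega=\R\omega$ has degree $p+2=n$, where presentations are unique. Taking symbols gives (\ref{key}).

In odd dimensions, $D=2p+1$, the product $\R\omega$ has degree $n+1$. Its $\sigma^{n+1}$ component is lost and has to be restored. By (\ref{lef}), every $\omega\in\DD^p$ splits uniquely as $\omega=\omega_0+g\omega'$ with $g^2\omega_0=0$. Writing $[\,\cdot\,]_0$ for the projection onto the first summand, we set
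\begin{equation}
T\omega=g^{-1}\big(2P\omega+\W\omega'\big)+g\cdot g^{-3}\big(\W\omega_0\big)+\frac{(p-1)(2p+3)}{2}\left[\frac{\W g^{p-2}}{p!}\circ\omega_0\right]_0 .
\label{Todd}
\end{equation}
For $D=3$ the terms with $\W$ are absent. The last term supplies the missing component, and the Appendix verifies that (\ref{key}) holds.

In either case define
\begin{equation}
\Z_k=\av{\,T^kg^p\,}.
\label{Zk}
\end{equation}
This is an orthogonally invariant polynomial of degree $k$ in the Riemann tensor, so by Weyl's theorem \cite{weyl} it is a linear combination of complete contractions. Since $g^p$ has symbol $1$, equations (\ref{key}) and (\ref{tau}) give
\begin{equation}
\Z_k=z_k\quad\text{on every metric (\ref{ansatz}) with $n>D/2$, for all $k$.}
\label{restrict}
\end{equation}

For example, in three dimensions $\Z_2=4\av{P^2}=-\frac23\left(R_{ab}R^{ab}-\frac38R^2\right)$, which is the density of New Massive Gravity \cite{bht}. More generally, in $D=2k-1$ the special invariant of \cite{or} can be written as
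\[
\mathcal N^{(k)}=(D-2)\tr\Big(2P\sum_{j=0}^{k-1}\R^j\W^{k-1-j}\Big).
\]
By (\ref{tau}) it equals $(D-2)D!\,[z_k(\R)-z_k(\W)]$ on $\V_{k-1}$. Now $\Z_k(\W)$ is a pure Weyl invariant. So $\mathcal N^{(k)}+(D-2)D!\,\Z_k(\W)$ belongs to the family considered in \cite{or}, and it reduces to a multiple of $z_k$ on bases of dimension up to $k-1$.

\section{Field equations for warped product spacetimes}

Consider the action
\begin{equation}
I=\int\sqrt{-g}\,\sum_k\alpha_k\Z_k,\qquad h(x)=\sum_k(D-2k)\,\alpha_kx^k,
\label{action}
\end{equation}
with finitely many couplings, and define $\E^{ab}$ by $\delta I=\frac12\int\sqrt{-g}\,\E^{ab}\delta g_{ab}$. The terms $k=0,1$ are the cosmological and Einstein-Hilbert terms.

On (\ref{ansatz}), with $n>D/2$, the tensor $\E^{ab}$ is invariant under the local isometries of the fibre. It therefore has no mixed components, its fibre block is proportional to $\sigma$, and it depends only on the base point. For a variation that preserves the ansatz, the boundary current is also invariant and so is tangent to the base. Consequently all components of $\E^{ab}$ follow from varying $\gamma_{ij}$ and $S$ in the reduced Lagrangian $\sqrt{|\gamma|}\,S^{D-p}\sum_k\alpha_kz_k$. This step applies equally to any other density.

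Fix $p$ and $k$, and regard $D$ as a parameter. The symbol $\rho$ does not depend on $D$. Hence the Euler-Lagrange expressions of $\sqrt{|\gamma|}\,S^{D-p}z_k$, divided by $\sqrt{|\gamma|}\,S^{D-p}$, are rational in $D$ with denominator $[D]_p$. For all large integers $D$ they come from a Lovelock action, and are given by (\ref{lovvar}) and (\ref{tau}). Two rational functions which agree at infinitely many points coincide. Therefore, for every $O(n)$ invariant symmetric tensor $u$,
\begin{equation}
\E^{ab}u_{ab}=\tau\big(h(\rho)\,\hat u\big),\qquad h(\rho)=\sum_{j=0}^p\frac{h^{(j)}(\psi)}{j!}\,(2a+b)^j .
\label{fe}
\end{equation}
The Taylor series terminates because $(2a+b)^{p+1}=0$. No derivative of the curvature appears, so we have proved the following.

\medskip
\noindent\textit{For arbitrary couplings, all the field equations of the theory (\ref{action}) are of second order on every metric (\ref{ansatz}) with $n>D/2$. They are given by (\ref{fe}).}
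\medskip

For $2k>D$ these are higher derivative theories. Indeed, the field equations of $\Z_k$ do not vanish on spaces of non-zero constant curvature, and by Lovelock's theorem \cite{lovelock} no such tensor of order $k>D/2$ is of second order for all metrics.

For $p=2$ the base components of (\ref{fe}) are proportional to
\[
(D-1)h(\psi)\,\gamma_{ij}+2h'(\psi)\,(\gamma_{ij}\tr a-a_{ij}),
\]
which gives the usual quasi-topological equations \cite{shell,bhm}. The ansatz $p=3$ is covered for $D\geq7$, and $p=4$ for $D\geq9$. A black hole rotating in $m$ planes has $p=2m+2$, and is covered for $D\geq4m+5$.

For an infinite tower of couplings, (\ref{fe}) can be summed term by term wherever $|\psi|$ is less than the radius of convergence of $h$. For instance, in odd dimensions the choice $\alpha_k=\alpha^{k-1}/(D-2k)$, $k\geq1$, gives $h(x)=x/(1-\alpha x)$. Its spherical solution is the regular Hayward black hole \cite{regular}. With the densities (\ref{Zk}), the equations of this tower are of second order on the whole ansatz.

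\section{Classification of the theories and Birkhoff's theorem}

Let us now see whether there are other such densities, and whether the bound on $n$ can be lowered. Fix $p$ and $n\geq2$. Let $L$ be a density whose field equations are of second order on all metrics (\ref{ansatz}), for at least one value of $\kappa$. Constant rescalings of the metric preserve the ansatz and separate the orders, so we may take $L$ homogeneous of order $k$. We claim that the possibilities are as follows.

\medskip
$\mathbf{D\geq2p+1}$: \textit{for every $k$, the density $L$ agrees on the ansatz with a multiple of $\Z_k$.}

\smallskip
$\mathbf{D\leq2p,\ 2k\leq D}$: \textit{$L$ agrees on the ansatz with a multiple of the $k$th Lovelock density.}

\smallskip
$\mathbf{D\leq2p,\ 2k>D}$: \textit{$L$ vanishes on the ansatz, and so do its field equations.}
\medskip

In the Appendix we show that the second order property forces
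\begin{equation}
L\big|_{\V_p}=\sum_{2i+j\leq p}c_{ij}\,\psi^{k-i-j}\tr(K^iA^j)=\sum_{2i+j\leq p}c'_{ij}\,\psi^{k-i-j}\tr(b^ia^j),
\label{galileon}
\end{equation}
with constant coefficients and $i+j\leq k$. The second form follows from the first because $\tr(\gamma\chi)=(p-m)\tr\chi$ for a base form $\chi$ of degree $m$.

First we show that $L$ vanishes on $\V_p$ if it vanishes at $\R=g^2$. Consider the chain $\V_0\subset\V_1\subset\dots\subset\V_p$, where on $\V_q$ the forms $a$ and $b$ are supported on the first $q$ directions. By assumption $L=0$ on $\V_0$. Suppose that $L=0$ on $\V_{q-1}$. The terms of (\ref{galileon}) with $2i+j<q$ are non-zero there and have different degrees in $(b,a)$, so their coefficients vanish. Moreover, at a point of $\V_{q-1}$ the gradient of $L$ in the space of all curvature tensors is $O(D-q+1)$ invariant, so it lies in $\V_{q-1}$. It is also orthogonal to $\V_{q-1}$, and hence is zero. Now for $2i+j=q$ take
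\[
b=\epsilon_1\epsilon_2+\dots+\epsilon_{2i-1}\epsilon_{2i},\qquad a=\epsilon_{2i+1}+\dots+\epsilon_q ,
\]
and multiply the one term containing $\epsilon_q$ by $t$. This line passes through $\V_{q-1}$ at $t=0$, and along it $L=t\,i!\,j!\,c'_{ij}\psi^{k-i-j}$. Since the gradient vanishes, $c'_{ij}=0$. Thus $L=0$ on $\V_q$, which completes the induction.

The first two cases follow by subtracting from $L$ the multiple of $\Z_k$, or of $\av{\R^k}$, which has the same value at $g^2$.

In the third case $n\leq p$. Evaluate (\ref{galileon}) on $\R=(x\sigma+\sum_{l=1}^py_l\epsilon_l)^2$. Since $\epsilon_l^2=0$, the result is at most linear in each $y_l$. Hence
\[
\Lambda(x,y)=L\big((x\sigma+y\gamma)^2\big)
\]
has degree at most $p$ in $y$. Because $n\leq p$, we may instead declare $n$ of the base directions to be the fibre. The $n$ original fibre directions then belong to the new base, and the same argument shows that $\Lambda$ has degree at most $n$ in $x$. But $\Lambda$ is homogeneous of degree $2k>n+p$, so $\Lambda=0$. In particular $L(g^2)=\Lambda(1,1)=0$, and $L$ vanishes on $\V_p$. The reduced action is then zero, and so are the field equations. This finishes the classification. For $p=2$ it reproduces the known uniqueness of quasi-topological densities and their absence in four dimensions \cite{mm,bhm}.

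\bigskip

We turn to Birkhoff's theorem. Consider
\begin{equation}
ds^2=\tilde g_{ij}(x)\,dx^idx^j+r(x)^2\,d\Sigma^2 ,
\label{two}
\end{equation}
where $\tilde g$ is a two-dimensional Lorentzian metric and $dr\neq0$. We assume only that the connected Riemannian manifold $\Sigma$ is locally of the form (\ref{ansatz}), with an arbitrary base of dimension $q\geq0$ and a fibre of dimension $n=D-2-q>D/2$. Then (\ref{two}) is itself of the form (\ref{ansatz}), with $p=q+2$. The usual theorem is the case $q=0$.

\medskip
\noindent\textit{Suppose that $h$ has degree $N\geq2$ and that $h'$ and $h''$ do not vanish at any complex root of $h$. Then in every vacuum solution of the form (\ref{two}), $\Sigma$ has constant curvature $\kappa_\Sigma$, and locally}
\begin{equation}
ds^2=-f(r)\,dv^2+2\,dv\,dr+r^2d\Sigma^2,\qquad h\!\left(\frac{\kappa_\Sigma-f}{r^2}\right)=\frac{M}{r^{D-1}},
\label{solution}
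\end{equation}
\textit{with $M$ constant. In particular the solution is static wherever $f>0$.}
\medskip

The hypothesis on $h$ holds for generic couplings. The staticity part of the proof follows the Lovelock case \cite{ray,on}.

Let $\varsigma$, $\R_\Sigma$, $\rho_\Sigma$ and $\tau_\Sigma$ be the metric, curvature, curvature symbol and functional (\ref{tau}) of $\Sigma$. We identify orthonormal frames of $d\Sigma^2$ and $r^2d\Sigma^2$. With $X=\tilde\nabla_ir\tilde\nabla^ir$, the curvature of (\ref{two}) is
\[
\R=\tilde K+2\tilde A\varsigma+\Phi,\qquad \tilde A=-\frac{\tilde\nabla\tilde\nabla r}{r},\qquad \Phi=\frac{\R_\Sigma-X\varsigma^2}{r^2},
\]
where $\tr\tilde K=\tilde R$. If $\omega$ has degree $m\leq2$ along $\tilde g$ and $\chi$ has degree $l$ along $\Sigma$, then for large $D$ multiplicativity of the trace gives
\begin{equation}
D(D-1)\av{\omega\chi}=[D-l-m]_{2-m}\,\tr\omega\;\av{\chi}_\Sigma .
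\label{factor}
\end{equation}
We use this to evaluate $\av{\R^ku}$ for large $n$ at fixed $q$. The resulting formulas for $\tau(\rho^k\hat u)$ are identities between rational functions of $D$, so they hold in the dimension of interest.

For $u$ along $\tilde g$ we have $\R^ku=u(\Phi^k+2k\tilde A\varsigma\Phi^{k-1})$. Define, for $y\in\Sigma$,
\begin{equation}
\mu(r,X,y)=r^{D-1}H\!\left(-\frac{X}{r^2},\frac1{r^2}\right),\qquad H(x,s)=\tau_\Sigma\big(h(x+s\rho_\Sigma(y))\big).
\end{equation}
By (\ref{factor}), the two-dimensional components of the field equations are
\begin{equation}
\mu_r\,\tilde g_{ij}+2\mu_X\big(\tilde g_{ij}\tilde\Box r-\tilde\nabla_i\tilde\nabla_jr\big)=0 ,
\label{2d}
\end{equation}
where the subscripts on $\mu$ denote partial derivatives. The trace of (\ref{2d}) is $\mu_r+\mu_X\tilde\Box r=0$.

Let us exclude the degenerate branch. Fix $y$. At a point where $\mu_X=0$ the trace gives $\mu_r=0$, and so
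\[
H_x=0,\qquad (D-1)H-2sH_s=0 .
\]
These are polynomials in $x$ with constant leading coefficients. Their resultant is a polynomial in $s$, and it is non-zero at $s=0$ because $H(x,0)=h(x)$ has simple roots. Thus $\mu_X$ can vanish only at finitely many values of $r$. Since $dr\neq0$, the traceless part of (\ref{2d}) implies, by continuity,
\begin{equation}
\tilde\nabla_i\tilde\nabla_jr=\tfrac12\,\tilde g_{ij}\,\tilde\Box r .
\label{hess}
\end{equation}
At least one of the two null directions is transverse to the level sets of $r$. So we can choose coordinates with $\tilde g=-e^{2\delta}f\,dv^2+2e^{\delta}dv\,dr$, in which $X=f$. The $rr$ component of (\ref{hess}) gives $\partial_r\delta=0$, and we absorb $\delta$ into $v$. Equation (\ref{hess}) also gives $dX=\tilde\Box r\,dr$. Hence $f=f(r)$ and $\tilde\Box r=f'$, and the trace of (\ref{2d}) integrates to
\begin{equation}
\mu(r,f(r),y)=M(y).
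\label{mass}
\end{equation}

It remains to show that $\Sigma$ has constant curvature. We may assume $q\geq1$, and then $D\geq2q+5\geq7$. For $u$ along $\Sigma$ we expand
\[
\R^k=\Phi^k+k(2\tilde A\varsigma+\tilde K)\Phi^{k-1}+2k(k-1)\tilde A^2\varsigma^2\Phi^{k-2},
\]
where now $\tr\tilde A=-f'/r$, $\tr\tilde K=-f''$ and $\tr\tilde A^2=f'^2/(2r^2)$. Put $U_j=r^{-2j}\tau_\Sigma(\hat u(\rho_\Sigma-f)^j)$. Then (\ref{factor}) gives
\begin{align*}
D(D-1)\,\tau(\rho^k\hat u)={}&(D-2k-1)(D-2k-2)U_k-k\Big(2(D-2k-1)\frac{f'}{r}+f''\Big)U_{k-1}\\
&+k(k-1)\frac{f'^2}{r^2}U_{k-2}\\
={}&r^{3-D}\frac{d^2}{dr^2}\big(r^{D-1}U_k\big).
\end{align*}
The remaining field equations therefore say that, for each $y$ and each invariant $u$, the function
\begin{equation}
G(r)=r^{D-1}\,\tau_\Sigma\Big(\hat u\,h\big(x(r)+r^{-2}\rho_\Sigma\big)\Big),\qquad x(r)=-\frac{f(r)}{r^2},
\end{equation}
is affine in $r$.

By (\ref{mass}), $x(r)$ solves $H(x,r^{-2})=Mr^{1-D}$. The discriminant of this equation is a polynomial in $1/r$ which is non-zero at $1/r=0$. So, starting from a generic radius, $x(r)$ continues analytically through the complex plane to $r=\infty$. There it has a convergent expansion $x=x_\infty+O(r^{-2})$, with $h(x_\infty)=0$. The equation $G''=0$ persists under the continuation. For traceless $u$,
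\[
G=r^{D-3}h'(x)\av{u\R_\Sigma}_\Sigma+\tfrac12\,r^{D-5}h''(x)\av{u\R_\Sigma^2}_\Sigma+O(r^{D-7}).
\]
Since $D-5\geq2$ and $h'(x_\infty)h''(x_\infty)\neq0$, we obtain first $\av{u\R_\Sigma}_\Sigma=0$ and then $\av{u\R_\Sigma^2}_\Sigma=0$. By (\ref{lovvar}), the Einstein and Gauss-Bonnet tensors of $\Sigma$, which are $O(n)$ invariant, are thus pure trace. In other words, $\Sigma$ is Einstein and its Weyl tensor obeys the condition of Dotti and Gleiser \cite{dg},
\begin{equation}
W_{acde}W_b{}^{cde}\propto\varsigma_{ab}.
\label{DG}
\end{equation}

Write this Weyl tensor as in (\ref{curv}), with components $K_W$, $A_W$ and $w$ in place of $K$, $A$ and $\psi$. Equating the averages of (\ref{DG}) over the base and the fibre of $\Sigma$ gives
\[
\frac{|K_W|^2+2n|A_W|^2}{q}=2(n-1)w^2+2|A_W|^2 ,
\]
where $|\cdot|^2$ is the sum of the squares of all tensor components. Equivalently,
\begin{equation}
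|K_W|^2+2(n-q)|A_W|^2=2q(n-1)\,w^2 .
\label{balance}
\end{equation}
Tracelessness of the Weyl tensor means that $\tr A_W=-(n-1)w$ and that the Ricci contraction of $K_W$ is $-nA_W$. If $q=1$ then $K_W=0$, so $A_W=0$ and $w=0$. If $q\geq2$, the scalar curvature of $K_W$ is $n(n-1)w$, and the Cauchy-Schwarz inequality gives
\[
|K_W|^2\geq\frac{2n^2(n-1)^2}{q(q-1)}\,w^2 .
\]
Since $n>q$ we have $n^2(n-1)>q^2(q-1)$. Then (\ref{balance}) forces $w=0$, and hence $K_W=0$ and $A_W=0$. So $\Sigma$ is Einstein with vanishing Weyl tensor, and it has constant curvature. Then $\rho_\Sigma=\kappa_\Sigma$, and (\ref{mass}) becomes (\ref{solution}). Conversely, (\ref{solution}) satisfies (\ref{2d}) and makes $G$ constant, so it solves all the field equations. The theorem is proved.

For example, in $D\geq9$ these theories exclude the Einstein product $S^2\times S^{D-4}$, which General Relativity allows as a horizon.

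\section{Conclusions}

Second order field equations at arbitrary order in the curvature do not require spherical symmetry. On warped products they require exactly that the constant curvature fibre have more than half the dimension of spacetime. A single sequence of densities (\ref{Zk}) achieves this, and the reduced dynamics is fixed by the same function $h$ that determines the spherical black holes.

Several questions remain. First, being of second order does not make the equations (\ref{fe}) hyperbolic, and we have not studied their initial value problem or the perturbations that leave the ansatz. Second, in $D\geq9$ the existence of rotating counterparts of the regular black holes is now a problem about second order equations. Do such solutions exist, and do they keep a regular core? Finally, can Lagrangians containing covariant derivatives of the curvature evade the bound $D\geq2p+1$?

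\appendix
\section*{Appendix}

\textbf{The operator $T$ in odd dimensions.} Let $D=2p+1$, so that $n=p+1$. Let $\R\in\V_p$ and let $\omega$ be invariant. By covariance every form appearing in (\ref{Todd}) is invariant. The form $2P\omega+\W\omega'$ has degree $n$, so the first term of (\ref{Todd}) has symbol $2\hat P\hat\omega+\hat\W\hat\omega'$. This proves (\ref{key}) for $p=1$. For $p\geq2$ we must show that the other two terms together have symbol $\hat\W\hat\omega_0$.

Define
\begin{equation}
\Pi=\sum_{j=0}^p(-1)^j(j+1)\,\gamma^j\sigma^{p-j}.
\end{equation}
Since $\gamma^{p+1}=0$, we have $g^2\Pi=\sigma^{n+1}$ as presentations, so $\hat\Pi=(1-\gamma)^{p+2}$. The presentation of $g^2\omega_0=0$ is a multiple of $\sigma^{n+1}$, and multiplication by $g$ is injective on presentations. Hence $\omega_0$ is a multiple of $\Pi$, and we may take $\omega_0=\Pi$.

Put $\chi=g^{-3}(\W\Pi)$, which has degree $p-1$. The presentations $\W\Pi$ and $g^3\chi$ differ by $\ell\sigma^{n+1}$ for some number $\ell$. Therefore
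\begin{equation}
\hat\W\hat\Pi=\hat\chi+\ell\,\hat\Pi .
\label{ell}
\end{equation}
The second term of (\ref{Todd}) has symbol $\hat\chi$. Put also $Y=(\W g^{p-2}/p!)\circ\Pi$, and write $[Y]_0=\ell'\Pi$. It remains to check that $\ell=\frac12(p-1)(2p+3)\ell'$.

Let $t(\cdot)$ denote the coefficient of $\gamma^p$ in the one-dimensional top degree part of a symbol. It vanishes for forms of degree $p-1$ and for their products with $g$. Hence
\[
\ell=\frac{t(\hat\W\hat\Pi)}{t(\hat\Pi)},\qquad \ell'=\frac{t(\hat Y)}{t(\hat\Pi)},\qquad t(\hat\Pi)=(-1)^p\binom{p+2}{2}.
\]
Both $\ell$ and $\ell'$ are linear in $\W$ and invariant under $O(p)$. So we may replace $\W$ by its $O(p)$ average, which tracelessness fixes to be
\[
\W=w\left(\frac{p+1}{p-1}\,\gamma^2-2\gamma\sigma+\sigma^2\right).
\]
Then
\begin{equation}
\ell=w\binom{p+2}{2}^{-1}\left[\frac{p+1}{p-1}\binom{p+2}{4}+2\binom{p+3}{4}+\binom{p+4}{4}\right]=\frac{(p+2)(2p+3)}{6}\,w .
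\end{equation}
On $p$-forms with exactly $j$ base indices, the operator $\W g^{p-2}/p!$ is multiplication by
\[
y_j=\frac{w}{p(p-1)}\left[\frac{p+1}{p-1}\,j(j-1)-2j(p-j)+(p-j)(p-j-1)\right].
\]
Thus $Y=\sum_j(-1)^j(j+1)y_j\gamma^j\sigma^{p-j}$ and $t(\hat Y)=(-1)^p\sum_j(j+1)y_j$. Weighted by $j+1$, the sums over $j$ of $j(j-1)$, $j(p-j)$ and $(p-j)(p-j-1)$ are $6$, $2$ and $2$ times $\binom{p+2}{4}$. It follows that
\begin{equation}
\ell'=\frac{w}{12}\left[\frac{6(p+1)}{p-1}-2\right]=\frac{p+2}{3(p-1)}\,w .
\end{equation}
The ratio $\ell/\ell'$ is $\frac12(p-1)(2p+3)$, as required.

\bigskip
\noindent\textbf{Derivation of (\ref{galileon}).} We use the plane wave characterization of null Lagrangians, as in \cite{bco}. Write $L(\psi,A,K)$ for the restriction of $L$ to $\V_p$. For a constant covector $c$ and smooth fields $B_{ij}$ and $\phi$, take
\[
\gamma_{ij}=\eta_{ij}+\varepsilon^2B_{ij}(x/\varepsilon),\qquad S=1+c_ix^i+\varepsilon^2\phi(x/\varepsilon),
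\]
and evaluate at $x=\varepsilon\bar x$ with $\bar x$ fixed. As $\varepsilon\to0$, the fields and their first two derivatives stay bounded. Second order Euler-Lagrange expressions therefore stay bounded too.

On the other hand, each further derivative costs at most a factor $\varepsilon^{-1}$. A term of order $\varepsilon^{-2}$ arises only when both derivatives of the Euler-Lagrange operator act on the second derivatives of the fields. Its coefficient is the Euler-Lagrange expression of
\begin{equation}
L\big(\psi_0,\,-\partial\partial\phi,\,K_{\rm lin}(B)\big),\qquad \psi_0=\kappa-c_ic^i ,
\label{flat}
\end{equation}
where $K_{\rm lin}$ is the linearized curvature. Hence (\ref{flat}) has identically vanishing Euler-Lagrange expressions, and so does its part of degree $i$ in $K$ and $j$ in $A$.

Polarize this part and insert the exponentials $B=\eta_\alpha\otimes\eta_\alpha\,e^{\xi_\alpha\cdot\bar x}$, for $\alpha=1,\dots,i$, and $\phi=e^{\zeta_\beta\cdot\bar x}$, for $\beta=1,\dots,j$. Up to a constant, this evaluates the multilinear form on
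\[
K_\alpha=(\xi_\alpha\wedge\eta_\alpha)\otimes(\xi_\alpha\wedge\eta_\alpha),\qquad A_\beta=\zeta_\beta\otimes\zeta_\beta .
\]
Such tensors span the algebraic curvature tensors and the symmetric tensors respectively. The multilinear form is therefore determined by the resulting polynomial $F$ in the $m=2i+j$ vectors $\xi_\alpha,\eta_\alpha,\zeta_\beta$. This polynomial is $O(p)$ invariant and quadratic in each vector. The vanishing of the Euler-Lagrange expressions says that
\[
F=0\quad\text{whenever}\quad\sum_\alpha\xi_\alpha+\sum_\beta\zeta_\beta=0 .
\]

Now $F$ changes only by a non-zero factor if we rescale a $\zeta_\beta$, or make an invertible linear substitution in a pair $(\xi_\alpha,\eta_\alpha)$. So $F$ vanishes whenever the $m$ vectors obey a linear relation with all coefficients non-zero. By continuity it vanishes whenever they are linearly dependent.

If $m>p$, this gives $F=0$. If $m\leq p$, Weyl's theorem \cite{weyl} makes $F$ a polynomial of degree $m$ in the entries of the Gram matrix. Over the complex numbers, every singular symmetric matrix is the Gram matrix of dependent vectors. The determinant of a generic symmetric matrix is irreducible, so it divides $F$, and by degree $F$ is a constant multiple of the Gram determinant. That determinant is exactly $\tr(K_1\cdots K_iA_1\cdots A_j)$.

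Thus $L(\psi_0,A,K)$ is a linear combination of the $\tr(K^iA^j)$ with $2i+j\leq p$. As $c$ varies, $\psi_0$ ranges over an interval. Since $L$ is a homogeneous polynomial of degree $k$, this proves (\ref{galileon}).

\end{document}
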